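\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[centering,vscale=0.75,hscale=0.78]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\Gr}{\mathcal{G}r}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\mA}{\mathbb{A}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Two dimensional affine Grassmannians of solvable groups]
{Two dimensional affine Grassmannians of solvable groups via Weierstrass preparation}
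\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maffei, Melani and Vezzosi introduced five presheaf quotients that generalize the
affine Grassmannian of a group $G$ to two variables, and showed that they are
\emph{ind-affine ind-schemes} when $G$ is solvable. We give a short proof of this
theorem. Its essential case, the multiplicative group, follows from Weierstrass
preparation in \emph{one} variable by changing the ring of coefficients.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The purpose of this note is to simplify the proof of the main theorem of
\cite{MMV}, the ind-representability of the two dimensional affine Grassmannians
of a solvable group.

Let $k$ be an algebraically closed field of any characteristic, and let $G$ be a
smooth affine algebraic group over $k$, possibly disconnected. The usual affine
Grassmannian of $G$ is built from the pair of rings $R\ps t\subset R\ls t$, where
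$R$ is a variable $k$-algebra. With a second variable there are several natural
pairs $A(R)\subset B(R)$, and each of them gives a presheaf
\begin{equation}\label{eq:quotient}
R\longmapsto G(B(R))/G(A(R)).
\end{equation}
The five Grassmannians of \cite{MMV} correspond to the following pairs.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l|l}
 & & B(R) & A(R)\\ \hline
\text{loop space of the Grassmannian} & {}^L\Gr_G & R\ls t\ls s & R\ls t\ps s\\
\text{2-dimensional local field Grassmannian} & \Gr_G^{(2)} & R\ls t\ls s
   & R\ps t+sR\ls t\ps s\\
\text{Grassmannian of the jet group} & \Gr_G^{J} & R\ls t\ps s & R\ps t\ps s\\
\text{big Grassmannian} & \Gr_G^{\mathrm{big}} & R\ls t\ls s & R\ps t\ps s\\
\text{Grassmannian of the loop group} & \Gr_G^{L} & R\ls t\ls s & R\ps t\ls s
\end{array}
\end{equation}

\medskip
\noindent\textbf{Theorem A.} (\cite[Theorem A and Theorem 1.7]{MMV}; see
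Theorem~\ref{thm:main}) Let $G$ be solvable. For each pair in \eqref{eq:table},
the functor $R\mapsto G(B(R))$ contains an ind-affine ind-scheme whose $R$-points
meet every coset of $G(A(R))$ exactly once. Thus the five presheaves
\eqref{eq:quotient} are ind-affine ind-schemes, and so fppf sheaves.
\medskip

The difficulty lies in the case $G=\Gm$. In \cite{MMV} the representatives are
found by solving for their coefficients, starting from Contou-Carr\`ere's
description of invertible Laurent series. This takes an induction on the order of
nilpotency in one variable, then a division lemma and an induction on the powers
of $s$ for $\Gr^J$, and finally a recursion for $\Gr^L$. The termination of that
recursion rests on a combinatorial estimate for nested truncations of products of
nilpotent series. See \cite[\S1.3]{MMV}, in particular Lemma 1.13, Proposition
1.14 and Lemma 1.15.

We need none of these computations. The only factorization we prove is the
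classical one in one variable: over \emph{any} ring $C$, a unit of $C\ls t$ is
uniquely the product of a monic unit of $C[t^{\pm1}]$ and a unit of $C\ps t$. It
is a quick consequence of the Cayley--Hamilton theorem. One would then like to
absorb the variable $s$ into $C$. This cannot be done directly, because an
element of $R\ls t\ls s$ may have poles of unbounded order in $t$. The key point
is that it can be done \emph{for each of the two factors} obtained by first
factoring with respect to $s$. For the power series factor we take
$C=R[s]/(s^n)$, and for the Laurent polynomial factor we take $C=R[s^{\pm1}]$.

We also do not need to describe the representatives in order to give them an
ind-scheme structure. Any functorial choice of representatives is the fixed locus
of an endomorphism of $R\mapsto G(B(R))$, so it is automatically ind-affine
(Lemma~\ref{lem:closed}).

Apart from basic facts on modules, torsors and algebraic groups, the proof is
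self-contained. The geometric descriptions of the Grassmannians in
\cite[Theorems B and C]{MMV} are separate results, which we do not discuss.

\medskip
\noindent\textbf{Related works.} The only earlier proof of Theorem A that we know
is the one in \cite{MMV}, and our reduction to $\Gm$ follows
\cite[Lemmas 1.9--1.11]{MMV}. The factorization in one variable is due to
Contou-Carr\`ere \cite{CC} (see also \cite[Lemma 2.1]{OZ}). The proof through a
characteristic polynomial is also known, and ours is essentially that of Ng\^o
\cite[Proposition 3.3]{Ngo}. Osipov and Zhu \cite[\S3.1]{OZ} iterate this
factorization to decompose $R\ls t\ls s^\times$, and Gorchinskiy and Osipov
\cite[\S4]{GO} do so in any number of variables. Their decomposition covers the
first two rows of \eqref{eq:table} for $\Gm$. The passage to the rings
$R[s]/(s^n)$ and the presentation of iterated Laurent series by their supports
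are standard; both appear in \cite[\S3]{GO}. The contribution of this note is to
derive the last three rows, above all $\Gr^L$, from the same one-variable
statement.

\section{Quotient Grassmannians and their transversals}

\subsection{Preliminaries}

Rings are commutative and unital. A \emph{presheaf} is a functor from
$k$-algebras to sets. As in \cite{MMV}, an \emph{ind-affine ind-scheme} is a
presheaf which is the colimit of affine schemes along closed immersions, over a
filtered poset of arbitrary cardinality. It is then an fppf sheaf: the sheaf
condition for a finite affine cover is a finite limit, and finite limits of sets
commute with filtered colimits.

The \emph{support} of $\sum a_{ij}t^is^j$ is the set of $(i,j)\in\mZ^2$ with
$a_{ij}\neq0$. Each ring in \eqref{eq:table} consists of all the elements of
$R\ls t\ls s$ supported in a certain subset of $\mZ^2$ that does not depend on
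$R$.

The following known fact (see \cite[Lemma 3.2]{OZ}) is needed only for
disconnected groups.

\begin{lem}\label{lem:idempotents}
For a $k$-algebra $R$, every idempotent of $R\ls t\ls s$ lies in $R$.
\end{lem}

\begin{proof}
It suffices to show that an idempotent $e\in C\ls t$ is constant for every
$k$-algebra $C$, and to apply this twice. In characteristic $0$, differentiating
$e^2=e$ gives $(2e-1)e'=0$, and $(2e-1)^2=1$, so $e'=0$. In characteristic $p$ we
have $e=e^{p^n}$, so the exponents occurring in $e$ are divisible by $p^n$ for
all $n$.
\end{proof}

\subsection{Transversals and the main theorem}

From now on $A\subset B$ is one of the five pairs in \eqref{eq:table}, or the
sixth pair $R\ps t\ps s\subset R\ps t\ls s$. We add the latter to account for the
subfunctor ${}^J\Sigma_G$ mentioned in \cite[Theorem 1.7]{MMV}. Let $G_B$ be the
presheaf $R\mapsto G(B(R))$.

\begin{defin}
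A \emph{transversal} for $G$ is a subfunctor $\Sigma\subset G_B$ such that, for
every $k$-algebra $R$ and every $g\in G(B(R))$, the coset $g\,G(A(R))$ contains
exactly one element of $\Sigma(R)$.
\end{defin}

A transversal maps isomorphically onto the presheaf \eqref{eq:quotient}, so
Theorem A is contained in the following statement.

\begin{thm}\label{thm:main}
If $G$ is solvable, then it has a transversal which is an ind-affine ind-scheme,
closed in $G_B$.
\end{thm}

Only the existence of a transversal is at issue, by the next lemma.

\begin{lem}\label{lem:closed}
Every transversal $\Sigma$ is an ind-affine ind-scheme, closed in $G_B$.
\end{lem}

\begin{proof}
Fix a closed embedding $G\subset\mA^N$. The supports $S\subset\mZ^2$ of elements
of $B(k)$ form a filtered poset under inclusion. Let $V_S\subset B^N$ be the
subfunctor of $N$-tuples of series supported in $S$. It is an affine space, with
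the coefficients as coordinates. We have $B^N=\bigcup_S V_S$, and
$V_S\subset V_{S'}$ is a closed immersion for $S\subset S'$. So it suffices to
show that $G_B\cap V_S$ and $\Sigma\cap V_S$ are closed subschemes of $V_S$.

If $X$ is an affine scheme and $h\colon X\to B$ is a map of presheaves, each
coefficient of $h$ is a regular function on $X$ by Yoneda's lemma. Hence
$\{h=0\}$ is a closed subscheme of $X$. Applied to the equations of $G$, this
shows that $G_B\cap V_S$ is closed in $V_S$. Now let $\nu(g)$ be the element of
$\Sigma(R)$ in the coset of $g$. By uniqueness, $\nu\colon G_B\to G_B$ is a map of
presheaves. The same observation, applied to the $N$ coordinates of $\nu(g)-g$,
shows that $\Sigma\cap V_S$ is closed in $G_B\cap V_S$.
\end{proof}

\subsection{Reduction to $\Gm$}

In this subsection we write $A,B$ for $A(R),B(R)$.

\begin{lem}\label{lem:extension}
Let $\pi\colon G\to K$ be a homomorphism with kernel $H$, which has a section
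$\varphi$ as a map of schemes. If $\Sigma_H$ and $\Sigma_K$ are transversals for
$H$ and $K$, then $\varphi(\Sigma_K)\,\Sigma_H$ is a transversal for $G$.
\end{lem}

\begin{proof}
The section makes $G(A)\to K(A)$ surjective. So $\pi$ maps a coset $g\,G(A)$ onto
a coset of $K(A)$, which contains exactly one $\sigma\in\Sigma_K(R)$. The
elements of $g\,G(A)$ above $\sigma$ form a single coset of $H(A)$ inside
$\varphi(\sigma)H(B)$. Exactly one of them lies in $\varphi(\sigma)\Sigma_H(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, given a transversal for $\Gm$]
By Lemma~\ref{lem:closed} it is enough to find a transversal. For a torus, take a
product of transversals for $\Gm$. For $\Ga$, take the series in $B$ that involve
none of the monomials $t^is^j$ belonging to $A$.

For connected $G$ we use induction on the dimension. A connected solvable group
which is not a torus has a closed normal subgroup $H\simeq\Ga$
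\cite[Lemma 6.3.4]{Springer}. The quotient $K=G/H$ is smooth, affine, connected
and solvable, of smaller dimension. The $\Ga$-torsor $G\to K$ has a section
because $H^1(K,\cO_K)=0$. So Lemma~\ref{lem:extension} applies.

In general, let $G^0c_1,\dots,G^0c_m$ be the connected components of $G$, with
$c_i\in G(k)$. Their preimages under a point $g\colon\Spec B\to G$ are given by
orthogonal idempotents $e_1,\dots,e_m$ with sum $1$. These lie in $R$ by
Lemma~\ref{lem:idempotents}. Let $c\in G(R)\subset G(A)$ be the point equal to
$c_i$ on $\Spec e_iR$. Then $gc^{-1}\in G^0(B)$. Thus every coset of $G(A)$ meets
$G^0(B)$, necessarily in a single coset of $G(A)\cap G^0(B)=G^0(A)$. Hence a
transversal for $G^0$ is also a transversal for $G$.
\end{proof}

\section{The case of the multiplicative group}

By a \emph{retraction} of an abelian group onto a subgroup we mean a homomorphism
to the subgroup which is the identity on it. Its kernel meets each coset exactly
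once. The following proposition therefore gives a transversal for $\Gm$, and
completes the proof of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:retraction}
For each of the six pairs there is a retraction $B(R)^\times\to A(R)^\times$,
natural in $R$.
\end{prop}

\subsection{One variable}

Let $C$ be any ring. Call $p\in C[t^{\pm1}]$ \emph{monic} if, Zariski locally on
$\Spec C$, it has the form $t^d+(\text{terms of lower degree})$ with $d\in\mZ$.
Let $W(C)$ be the set of monic units of the ring $C[t^{\pm1}]$. It is functorial
in $C$.

\begin{lem}[Weierstrass preparation]\label{lem:weierstrass}
The set $W(C)$ is a subgroup of $C[t^{\pm1}]^\times$, and
\[
C\ls t^\times=W(C)\times C\ps t^\times .
\]
\end{lem}

\begin{proof}
Multiplication by $t^d+(\text{terms of lower degree})$ shifts the top degree of a
Laurent polynomial by $d$ and preserves its top coefficient. So $W(C)$ is closed
under products, and where $p\in W(C)$ has degree $d$, its inverse is monic of
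degree $-d$. Thus $W(C)$ is a group. If $p$ and $p^{-1}$ both lie in $C\ps t$,
then $d=0$ everywhere and $p=1$. Hence $W(C)\cap C\ps t^\times=\{1\}$.

Put $\cO=C\ps t$ and $\cK=C\ls t$. It remains to factor a given $f\in\cK^\times$.
Since $t\in W(C)$, we may assume $f\in\cO$. Choose $n\geq0$ with
$t^nf^{-1}\in\cO$, that is, $t^n\in f\cO$. Then $M=\cO/f\cO$ is a quotient of
$C[t]/(t^n)$, so it is a finitely generated $C$-module. It is also projective,
because in the exact sequence
\[
0\longrightarrow M\longrightarrow\cK/f\cO\longrightarrow\cK/\cO\longrightarrow0
\]
both $\cK/f\cO=f\cK/f\cO$ and $\cK/\cO$ are isomorphic to the free module
$\bigoplus_{i<0}Ct^i$.

Let $p\in C[t]$ be the characteristic polynomial of multiplication by $t$ on $M$.
It is monic, and its degree is locally the rank of $M$. By the Cayley--Hamilton
theorem, $C[t]\to M$ induces a surjection $C[t]/(p)\to M$. Both modules are
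finite projective and have the same rank at every point, so this is an
isomorphism. In other words,
\[
C[t]\cap f\cO=p\,C[t].
\]
In particular $p$ divides $t^n$ in $C[t]$, so $p\in W(C)$. Since
$\cO=C[t]+t^n\cO$, we also get
\[
f\cO=(C[t]\cap f\cO)+t^n\cO=p\,C[t]+t^n\cO=p\,\cO .
\]
Hence $f/p\in\cO^\times$.
\end{proof}

We write the factorization of $f\in C\ls t^\times$ as
\begin{equation}\label{eq:factor}
f=w_t(f)\,\rho_t(f),\qquad
w_t(f)\in W(C)\subset C[t^{\pm1}]^\times,\qquad \rho_t(f)\in C\ps t^\times .
\end{equation}
By the lemma, $w_t$ and $\rho_t$ are homomorphisms, natural in $C$, and $\rho_t$
is a retraction. We write $w_s$ and $\rho_s$ when the variable is $s$.

\subsection{Two variables: proof of Proposition \ref{prop:retraction}}

All the maps below are built from \eqref{eq:factor}, for rings $C$ that depend
functorially on $R$. They are therefore natural in $R$.

\subsubsection{The case of ${}^L\Gr$ and of the sixth pair}
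Take $\rho_s$, with $C=R\ls t$ and $C=R\ps t$ respectively. In the remaining
cases, $w_s$ and $\rho_s$ are taken with $C=R\ls t$.

\subsubsection{The case of $\Gr^{(2)}$}
Here $A(R)^\times$ consists of the $u\in R\ls t\ps s^\times$ such that
$u|_{s=0}\in R\ps t^\times$. So $u\mapsto u/w_t(u|_{s=0})$, with $C=R$, is a
retraction of $R\ls t\ps s^\times$ onto $A(R)^\times$. Precompose it with
$\rho_s$.

\subsubsection{The cases of $\Gr^J$ and $\Gr^{\mathrm{big}}$}
The ring $C_n=R[s]/(s^n)$ is free of finite rank over $R$, so
$C_n\ls t=R\ls t[s]/(s^n)$ and $C_n\ps t=R\ps t[s]/(s^n)$. The retractions
$\rho_t\colon C_n\ls t^\times\to C_n\ps t^\times$ are compatible as $n$ varies,
and taking units commutes with limits of rings. In the limit we obtain a
retraction
\[
\rho^+\colon R\ls t\ps s^\times\longrightarrow R\ps t\ps s^\times .
\]
Take $\rho^+$ for $\Gr^J$, and $\rho^+\circ\rho_s$ for $\Gr^{\mathrm{big}}$.

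\subsubsection{The case of $\Gr^L$}
Let $C=R[s^{\pm1}]$ and $P=R\ls t[s^{\pm1}]$. An element of $P$ involves only
finitely many powers of $s$, so we have
\[
C[t^{\pm1}]\subset P\subset C\ls t,\qquad P\cap C\ps t=R\ps t[s^{\pm1}].
\]
Let $q\in P^\times$, and factor it in $C\ls t$. The factor $w_t(q)$ is a unit of
$C[t^{\pm1}]$, hence of $P$. So $\rho_t(q)=q/w_t(q)$ is a unit both of $P$ and of
$C\ps t$, and therefore of their intersection. Thus $\rho_t$ restricts to a
retraction
\[
\rho^-\colon R\ls t[s^{\pm1}]^\times\longrightarrow R\ps t[s^{\pm1}]^\times .
\]
For $f\in R\ls t\ls s^\times$ we have $w_s(f)\in P^\times$ and
$\rho_s(f)\in R\ls t\ps s^\times$. We can therefore define a homomorphism
\[
r\colon R\ls t\ls s^\times\longrightarrow R\ps t\ls s^\times,\qquad
r(f)=\rho^-\bigl(w_s(f)\bigr)\cdot\rho^+\bigl(\rho_s(f)\bigr).
\]
Suppose that $f\in R\ps t\ls s^\times$. Naturality of $w_s$ and $\rho_s$ for the
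inclusion $R\ps t\subset R\ls t$ gives $w_s(f)\in R\ps t[s^{\pm1}]^\times$ and
$\rho_s(f)\in R\ps t\ps s^\times$. These two elements are fixed by $\rho^-$ and
$\rho^+$ respectively, so $r(f)=f$. Hence $r$ is a retraction.

This proves Proposition~\ref{prop:retraction}, and with it
Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{9}

\bibitem{CC}
C.~Contou-Carr\`ere.
\newblock Jacobienne locale, groupe de bivecteurs de Witt universel, et symbole
mod\'er\'e.
\newblock {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 318:743--746, 1994.

\bibitem{GO}
S.~Gorchinskiy and D.~Osipov.
\newblock A higher-dimensional Contou-Carr\`ere symbol: local theory.
\newblock {\em Sb. Math.}, 206(9):1191--1259, 2015. arXiv:1505.03829.

\bibitem{MMV}
A.~Maffei, V.~Melani, and G.~Vezzosi.
\newblock Two dimensional versions of the affine Grassmannian and their geometric
description.
\newblock Preprint, arXiv:2503.16353, 2025.

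\bibitem{Ngo}
B.~C. Ng\^o.
\newblock Weierstrass preparation theorem and singularities in the space of
non-degenerate arcs.
\newblock Preprint, arXiv:1706.05926, 2017.

\bibitem{OZ}
D.~Osipov and X.~Zhu.
\newblock The two-dimensional Contou-Carr\`ere symbol and reciprocity laws.
\newblock {\em J. Algebraic Geom.}, 25:703--774, 2016. arXiv:1305.6032.

\bibitem{Springer}
T.~A. Springer.
\newblock {\em Linear algebraic groups}, volume~9 of {\em Progress in
Mathematics}.
\newblock Birkh\"auser, second edition, 1998.

\end{thebibliography}

\end{document}
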